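\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\CM}{\mathcal M}
\newcommand{\CU}{\mathcal U}
\newcommand{\CA}{\mathcal A}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CN}{\mathcal N}
\newcommand{\CD}{\mathcal D}
\newcommand{\CL}{\mathcal L}

\begin{document}

\title[State dependent fast frequencies]{Normally elliptic singular perturbations with state dependent frequencies: invariant manifolds of optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a slow evolution equation coupled to a rapidly oscillating one near a steady state. When the fast operator is constant, Lu and Zeng constructed invariant manifolds whose size is independent of the singular parameter $\ep$. We let the fast operator depend on the slow variable and impose no non-resonance condition. We construct the stable, unstable, center-stable, center-unstable and center manifolds, and the invariant foliations. The manifolds have size of order $1$ in the slow directions. The last three have size of order $\min\{1,\sqrt{\ep/(\kappa\mu)}\}$ in the fast directions, where $\kappa$ measures the variation of the fast operator and $\mu$ the quadratic feedback of the fast variable. An example shows that this size is optimal. We also obtain leading order approximations on the whole of these manifolds.
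\end{abstract}

\section{Introduction}

We consider systems with two time scales, possibly infinite dimensional and non-autonomous, of the form
\begin{equation}\label{E:sys}
\dot x=Ax+f(x,y,t,\ep),\qquad \dot y=\frac{J(x)}{\ep}\,y+g(x,y,t,\ep).
\end{equation}
Their formal limit as $\ep\to0$ is
\begin{equation}\label{E:lim}
\dot x=Ax+f(x,0,t,0).
\end{equation}
If $J(x)$ is hyperbolic, geometric singular perturbation theory \cite{Fe} provides an invariant slow manifold. In the normally elliptic case, where $J(x)$ is anti-self-adjoint, there is in general no such manifold. One can still ask whether the local invariant manifolds of a steady state of \eqref{E:lim} persist, and how large they are.

Lu and Zeng \cite[Theorem 2.4]{LZ} answered this question for constant $J$. They obtained invariant manifolds and foliations of size independent of $\ep$. They also showed that, along the slice $\{y=0\}$, the manifolds are $O(\ep)$ close to those of \eqref{E:lim}. Lu \cite{Lu} applied this theory, again with constant $J$, to Klein--Gordon breathers.

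Frequencies depending on the slow variables are allowed in the work on almost invariant slow manifolds by Gelfreich and Lerman \cite{GL}, Kristiansen and Wulff \cite{KW}, and Burby and Hirvijoki \cite{BH}. Those papers treat manifolds on which the oscillations are suppressed, whereas the center manifolds considered here contain all the fast directions. Integral manifolds of finite dimensional oscillatory systems are studied in \cite{SP,CLi}. We know of no earlier version of the theorem of Lu and Zeng for non-constant $J$.

Our main result, Theorem \ref{T:main}, removes the assumption that $J$ is constant. Let $\kappa$ bound the derivatives of $J$, and let $\mu$ bound $D_y^2f$ at $\ep=0$. We show that the invariant manifolds exist in a region $|x|\lesssim1$, $|y|<\rho$, provided that $\rho$ is small and
\begin{equation}\label{E:gain}
\kappa\mu\rho^2\ll\ep .
\end{equation}
We approximate them throughout this region. Theorem \ref{T:sharp} shows that \eqref{E:gain} is optimal up to a constant. In particular, the conclusion of \cite{LZ} is false for general $J(x)$.

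Condition \eqref{E:gain} has a simple explanation. A displacement $u$ of the slow variable shifts the fast phases by $\kappa u/\ep$, and hence displaces $y$ by $\kappa\rho u/\ep$. This acts back on $x$ through $D_yf$. The value of $D_yf$ at $y=0$ averages out, but the remainder, of size $\mu\rho$, need not.

The usual cut-off of the nonlinearity is not suited to this problem. Cutting off $J(x)-J(0)$ in $y$ creates terms of order $1/\ep$ in the linearization which are not anti-self-adjoint. Moreover, if $A$ is unbounded, averaging in the slow equation gains a factor $\ep$ only in a norm weaker than that of the phase space, and the derivative of a radial cut-off is unbounded in the weaker norm. We therefore leave the nonlinearity unchanged and confine the solutions by an artificial damping. In the slow center directions, the damping of each dyadic frequency block depends only on that block and the lower ones. Its derivative is then under control in both norms.

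Several ingredients are borrowed. The averaging of the fast equation and the use of two norms come from \cite{LZ}. Modifying an equation by a term of favorable sign is familiar from inertial manifolds \cite{MS}, and the ordering of frequencies imitates the paraproduct \cite{Bo}. Continuation was used for rapidly oscillating systems in \cite{CLi}. Smoothness is proved in exponentially weighted spaces, as in \cite{CL,CLL}.

Two examples illustrate the scope of the result. First, the rescaling by which \cite{LZ} passes from a general slow-fast system to the form \eqref{E:sys} produces a nonlinearity $f=F(x,\ep y,\ep)$. Then $\mu=0$, and we obtain manifolds of size independent of $\ep$ although $J$ is not constant. Second, consider the Klein--Gordon--Schr\"odinger system on $\R/2\pi\mathbb Z$,
\begin{equation}\label{E:KGS}
\phi_{tt}-\phi_{\theta\theta}-c\phi+\phi^3=|\psi|^2,\qquad
i\ep\psi_t=(1-\p_\theta^2-\phi)\psi ,
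\end{equation}
with $c>0$ and $\sqrt c\notin\mathbb Z$. Both its slow center space and its fast space are infinite dimensional. We obtain manifolds of size of order $1$ in $(\phi,\phi_t)\in H^2\times H^1$ and of order $\sqrt\ep$ in $\psi\in H^2$. Their defining maps are everywhere $O(\ep)$ close to those of the Klein--Gordon equation.

Section \ref{S:frame} contains the hypotheses and the main results. The damped system and the linear estimates are in Section \ref{S:lin}. Invariant manifolds and foliations are treated in Sections \ref{S:man} and \ref{S:fol}, and optimality in Section \ref{S:sharp}. The Appendix verifies the hypothesis on the fast linear flow.

\section{Framework and main results}\label{S:frame}

Let $X$ be a real Banach space and $Y$ a real Hilbert space. We write $z=(x,y)$ and use $D$ for derivatives in the phase variables. Fix an integer $k\ge2$ and positive constants $C_0,K,r_0$.
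\begin{enumerate}
\item[(A1)] $A$ generates a $C_0$-semigroup on $X$, and $J(x)=J_0+B(x)$, where $J_0$ is anti-self-adjoint on $Y$ and has a bounded inverse.
\end{enumerate}
The norms of $X$, $Y$ and $Z_0=X\times Y$ are denoted by $|\cdot|_0$. The phase space is $Z_1=X_1\times Y_1$, with norm $|\cdot|_1$. Here $X_1=D(A)$ has the graph norm, and $Y_1=D(J_0)$ has the norm $|y|_1=|J_0y|_0$. For $|z|_1\le r_0$, $t\in\R$ and $0\le\ep\le r_0$ we assume the following.
\begin{enumerate}
\item[(A2)] $(f,g)$ takes values in $Z_1$ and vanishes at $z=0$. Its derivatives in $z$ of order at most $k$ are continuous in $(z,t)$ and bounded by $C_0$. At $\ep=0$ it equals a map $(f^0,g^0)$ independent of $t$, and $|D(f-f^0,g-g^0)|_{L(Z_1)}\le C_0\ep$.
\item[(A3)] $|D(f^0,g^0)w|_0\le C_0|w|_0$ and $|D^2(f^0,g^0)[w,w']|_0\le C_0|w|_0|w'|_1$.
\item[(A4)] $B$ is a $C^k$ map into $L(Y_1)$ with $B(0)=0$. Its derivatives of orders $1,\dots,k$ are bounded by a constant $\kappa\le C_0$, and
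\[
|DB(x)[u]y|_0\le\kappa|u|_0|y|_0,\qquad |D^2B(x)[u,u']y|_0\le\kappa|u|_0|u'|_1|y|_0 .
\]
\end{enumerate}
In finite dimensions (A3) and (A4) only express smoothness. In general, the derivatives extend by density in the arguments measured by $|\cdot|_0$, and the extensions are strongly continuous in $z$. Thus the chain rule holds in $Z_0$ along curves which are continuous in $Z_1$ and $C^1$ in $Z_0$.

Put $f_x=D_xf^0(0)$, $g_y=D_yg^0(0)$ and $A_f=A+f_x$. Let $\alpha\geq0$ and $\lambda>(k+1)\alpha$.
\begin{enumerate}
\item[(B1)] $X=X^s\oplus X^c\oplus X^u$, with closed subspaces invariant under $e^{tA_f}$ and projections $P_s,P_c,P_u$. The space $X^c$ is isomorphic to a Hilbert space. The semigroup extends to a group on $X^c\oplus X^u$, and
\[
|e^{tA_f}P_s|+|e^{-tA_f}P_u|\le Ke^{-\lambda t}\ \ (t\ge0),\qquad |e^{tA_f}P_c|\le Ke^{\alpha|t|}\ \ (t\in\R).
\]
\item[(B2)] Let $x(t)$ be continuous in $X_1$ and piecewise $C^1$ in $X$, with $|x|_1+|\dot x|_0\le r_0$. Then the evolution operator of $\ep^{-1}J(x(t))+g_y$ satisfies $|E(t,\tau)|_{L(Y_1)}\le Ke^{\alpha|t-\tau|}$.
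\end{enumerate}
The bounds in (B1) pass to $X_1=D(A_f)$. The next lemma, proved in the Appendix, shows that (B2) requires no information on the spectrum of $J(x)$.

\begin{lemma}\label{L:B2}
After $r_0$ and $K$ are adjusted, (B2) holds in each of the following cases.
\begin{enumerate}
\item[(a)] $B=0$ and $|e^{t(J_0/\ep+g_y)}|_{L(Y)}\le Ke^{\alpha|t|}$, as is assumed in \cite{LZ}.
\item[(b)] Every $B(x)$ is antisymmetric on $Y$, and $|\langle g_yy,y\rangle_1|\le\alpha'|y|_1^2$ for some $\alpha'<\alpha$.
\end{enumerate}
\end{lemma}

Fix $\sigma>0$ so small that
\[
a=\alpha+2\sigma\quad\text{and}\quad\lambda'=\lambda-\sigma\quad\text{satisfy}\quad (k+1)a<\lambda'.
\]
Let $A_c=A_f|_{X^c}$. Starting from any Hilbert norm $|\cdot|$ on $X^c$, we use the equivalent Hilbert norms
\[
|x|_0^2=\int_\R e^{-2(\alpha+\sigma)|t|}|e^{tA_c}x|^2dt,\qquad |x|_1=|(A_c-\lambda)x|_0
\]
on $X^c$ and $X_1^c=X^c\cap X_1$. They satisfy
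\begin{equation}\label{E:lyap}
|e^{tA_c}x|_i\le e^{(\alpha+\sigma)|t|}|x|_i,\qquad i=0,1.
\end{equation}
On $X$ and $X_1$ we take the sum of the norms of the three components. We may suppose that the hypotheses hold in these norms. As usual $X_1^{cs}=X_1^c\oplus X_1^s$, and so on. Set
\begin{gather*}
\CU=\{z:\ |P_sx|_1,\,|P_cx|_1,\,|P_ux|_1<r,\ \ |y|_1<\rho\},\\
b(x)=D_yf^0(x,0),\qquad \mu=\sup|D_y^2f^0|,\qquad \beta=\ep+\mu\rho+\sup|b|,
\end{gather*}
where the operator norms are taken from $Y_1$ to $X_1$. An \emph{integral manifold} in $\CU$ is a family $\CM(t_0)\subset\CU$ such that a solution starting on $\CM(t_0)$ lies on $\CM(t)$ for $t\ge t_0$, as long as it remains in $\CU$.

\begin{theorem}\label{T:main}
Assume (A1)--(A4), (B1) and (B2). There are $r,C'>0$, independent of $\ep,\rho,\kappa,\mu$ and $t_0$, such that the following holds whenever
\begin{equation}\label{E:adm}
0<\ep\le\rho\le r^2,\qquad \kappa\mu\rho^2\le r\ep .
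\end{equation}
\begin{enumerate}
\item System \eqref{E:sys} has $C^k$ integral manifolds $\CM^*(t_0)$ in $\CU$, for $*=s,u,cs,cu,c$. For $*=s,u$ they are graphs of maps $h^*(\xi,t_0)$ over $\CU\cap X_1^*$. For $*=cs,cu,c$ they are graphs of maps $h^*(\xi,\zeta,t_0)$ over $\CU\cap(X_1^*\times Y_1)$.

The manifolds $\CM^{cs},\CM^{cu},\CM^c$ contain all solutions which stay in $\CU$ in the future, in the past, and for all time, respectively. On $\CM^u,\CM^{cu},\CM^c$ there is a local backward flow. Solutions on $\CM^s$ and $\CM^u$ are $O(e^{-\lambda'|t|})$ as $t\to+\infty$ and $t\to-\infty$, respectively.

The maps $h^*$ are continuous in $t_0$, and independent of $t_0$ if \eqref{E:sys} is autonomous. If $|\p_tD(f,g)|_{L(Z_1)}\le C_0\ep$, they are Lipschitz in $t_0$ for the norm $|\cdot|_0$, with constant $C'\ep$.

\item $\CM^{cs}(t_0)$ is the disjoint union of an invariant $C^{k-1}$ family of stable leaves. Each leaf is closed in $\CU$ and is the graph of a $C^k$ map over an open subset of $X_1^s$. Two solutions starting on the same leaf satisfy
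\[
|z'(t)-z(t)|_1\le C'(1+\kappa\rho/\ep)\,e^{-\lambda'(t-t_0)}|P_s(x'-x)(t_0)|_1
\]
while they remain in $\CU$. The same holds for $\CM^{cu}$ in backward time.

\item Let $h_0^*$ define the corresponding manifolds of \eqref{E:lim}. For $*=s,u$ we have $|h^*-h_0^*|_1\le C'\ep$ and $|Dh^*|_{L(X_1,Z_1)}\le C'$.

\item For $*=cs,cu,c$ there is a choice of $h_0^*$, independent of $\ep$ and $\rho$, such that at every point $(\xi,\zeta)$, with $m=\ep+|\zeta|_1$,
\begin{align*}
|h^*-h_0^*|_0&\le C'(\ep+\mu m^2),\\
|D_\xi h^*-Dh_0^*|_{L(X_1,X)}&\le C'(m+\kappa\mu m^2/\ep),\\
|D_\zeta h^*|_{L(Y_1,X)}&\le C'(\ep+\mu m).
\end{align*}
If $X$ is replaced by $X_1$ as the target space, the three bounds become $C'(\ep+\beta m)$, $C'm(1+\kappa\beta/\ep)$ and $C'\beta$.

\item If $\kappa\le C_0\ep$, in particular if $J$ is constant, one may take $\rho=r^2$. The $C^k$ norms of the manifolds and of the leaves are then bounded independently of $\ep$.
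\end{enumerate}
\end{theorem}

Thus for small $\ep$ one can take
\[
\rho=\min\big\{r^2,\sqrt{r\ep/(\kappa\mu)}\big\}.
\]
If $\mu=0$, or if $\kappa$ is of order $1$, the first bound in (4) is $O(\ep)$ on the entire manifold. In all cases, the three bounds in the norm of $X$ are $O(\ep)$ where $|\zeta|_1=O(\ep)$.

To state the converse, take $X=\R$, $Y=\mathbb C^2$ and $\kappa,\mu\in(0,1]$, and consider
\begin{equation}\label{E:ex}
\dot x=x+\mu\operatorname{Im}(y_1\bar y_2),\qquad \ep\dot y_1=i(1+\kappa x)y_1,\qquad \ep\dot y_2=iy_2 .
\end{equation}
This system satisfies our hypotheses uniformly in $\kappa$ and $\mu$, which have the same meaning as above. Here $X=X^u$, so its center, or center-stable, manifold should be a graph over $Y$.

\begin{theorem}\label{T:sharp}
If $\kappa\mu\rho^2>\ep/2$, there is no continuous function $h$ on $\{|y|<\rho\}$ whose graph $\{x=h(y)\}$ is locally invariant under the flow of \eqref{E:ex}.
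\end{theorem}

\begin{rem}
For constant $J$, Theorem \ref{T:main} gives the manifolds and foliations of \cite{LZ} and extends the approximations from $\{y=0\}$ to the whole manifolds. The technical hypotheses are not identical. We take $X^c$ to be a Hilbert space instead of assuming that $X$ has a smooth norm. We take $k\ge2$ and a slightly larger spectral gap. We assume Lipschitz dependence of both $f$ and $g$ on $\ep$, but differentiability in $t$ only for the Lipschitz estimate in $t_0$. When $\kappa\gg\ep$ we do not claim uniform bounds on higher derivatives.
\end{rem}

\begin{rem}
For \eqref{E:KGS}, take $X=H^1\times L^2$, $Y=L^2$, $J_0=-i(1-\p_\theta^2)$, $B(x)\psi=i\phi\psi$ and $g=0$. The hypotheses follow from the Sobolev inequality and Lemma \ref{L:B2}(b), for any $k$ and small $\alpha>0$. Since $b=0$, we have $\beta=O(\sqrt\ep)$, and so $|h^*-h_0^*|_1=O(\ep)$.
\end{rem}

\section{The damped system and its linearization}\label{S:lin}

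From now on \eqref{E:adm} is assumed. The letter $C$ denotes constants depending only on the hypotheses and on $\sigma$. We choose, in this order, a small $\delta>0$, a large $N$ as in Lemma \ref{L:damp}, the number $R=C_1\sqrt N$ with $C_1$ a large constant of type $C$, and finally $r$ with
\begin{equation}\label{E:r}
R^2r\le\delta .
\end{equation}
Constants $C'$ may depend on these choices, and constants $C_\ep$ also on $\ep$ and $\rho$. No constant depends on $t_0$ or on the time interval. We work in the set
\[
\Omega=\{|x|_1\le Rr,\ |y|_1\le R\rho\}\supset\CU .
\]

\subsection{The damping}

Let $\gamma$ be smooth and nondecreasing on $[0,\infty)$, with
\[
\gamma=0\text{ on }[0,1],\qquad \gamma=a\text{ on }[N,\infty),\qquad s\gamma'(s)\le 2a/\log N .
\]
The operator $\Lambda=((A_c-\lambda)^*(A_c-\lambda))^{1/2}$ is self-adjoint on $X^c$, has domain $X_1^c$, and satisfies $|\Lambda x|_0=|x|_1$. Let $\Pi_j$ be its spectral projection for $[2^j,2^{j+1})$, and let $\Pi_{\le j}=\sum_{l\le j}\Pi_l$. These projections are orthogonal in both norms. For $x\in X_1^c$ put
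\[
s_j=r^{-2}|\Pi_{\le j}x|_1^2,\qquad \Gamma(x)=\sum_j\gamma(s_j)\Pi_j,\qquad \CD(x)=\Gamma(x)x .
\]

\begin{lemma}\label{L:damp}
The map $\CD:X_1^c\to X_1^c$ is smooth, its derivatives are bounded on bounded sets, and it vanishes for $|x|_1\le r$. If $N$ is large, then
\begin{gather}
\langle\CD(x),x\rangle_1\ge a(|x|_1^2-Nr^2),\label{E:D1}\\
|(D\CD(x)-\Gamma(x))u|_i\le\delta|u|_i\quad(i=0,1),\label{E:D2}\\
|D^2\CD(x)[u,u']|_0\le C'|u|_0|u'|_1\quad\text{for }|x|_1\le Rr.\label{E:D3}
\end{gather}
\end{lemma}

\begin{proof}
The map $x\mapsto(s_j)$ is a bounded quadratic map into $\ell^\infty$, and $\gamma$ acts smoothly on $\ell^\infty$. The map $(c_j)\mapsto\sum c_j\Pi_j$ is bounded and linear from $\ell^\infty$ to $L(X_1^c)$. This gives the smoothness. The blocks with $s_j<N$ contribute at most $Nr^2$ to $|x|_1^2$, and $\gamma(s_j)=a$ on the other blocks. This proves \eqref{E:D1}.

Since $|\Pi_{\le j}u|_1\le2^{j+1}|u|_0$ and $|\Pi_jx'|_0\le2^{-j}|\Pi_jx'|_1$, we have
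\begin{equation}\label{E:para}
|\langle\Pi_{\le j}x,u\rangle_1|\,|\Pi_jx'|_i\le2|\Pi_{\le j}x|_1|\Pi_jx'|_1|u|_i,\qquad i=0,1.
\end{equation}
Now $(D\CD(x)-\Gamma(x))u=2r^{-2}\sum_j\gamma'(s_j)\langle\Pi_{\le j}x,u\rangle_1\Pi_jx$. By orthogonality and \eqref{E:para}, the square of its $|\cdot|_i$ norm is at most $16|u|_i^2$ times
\[
\sum_j\gamma'(s_j)^2s_j(s_j-s_{j-1})\le\frac{4a^2}{\log^2N}\sum_{1\le s_j\le N}\frac{s_j-s_{j-1}}{s_j}\le\frac{4a^2(1+\log N)}{\log^2N}.
\]
This proves \eqref{E:D2}. The second derivative is the sum over $j$ of
\begin{align*}
&2r^{-2}\gamma'(s_j)\big(\langle\Pi_{\le j}x,u'\rangle_1\Pi_ju+\langle\Pi_{\le j}x,u\rangle_1\Pi_ju'+\langle\Pi_{\le j}u',u\rangle_1\Pi_jx\big)\\
&\quad+4r^{-4}\gamma''(s_j)\langle\Pi_{\le j}x,u\rangle_1\langle\Pi_{\le j}x,u'\rangle_1\Pi_jx .
\end{align*}
The first term is estimated directly and the others by \eqref{E:para}. Orthogonality then gives \eqref{E:D3}.
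\end{proof}

We also take $N$ so large that $2s\gamma'(s)\le\delta$. Let $\gamma_*(y)=\gamma(|y|_1^2/\rho^2)$ and $\varsigma=\operatorname{sgn}t$. Evaluating $f$ and $g$ at time $t+t_0$, we define the \emph{damped system}
\begin{equation}\label{E:damped}
\begin{cases}
\dot x=A_fx-\varsigma\CD(P_cx)+F,& F=f-f_xx,\\
\dot y=\big(\ep^{-1}J(x)+g_y-\varsigma\gamma_*(y)\big)y+G,& G=g-g_yy .
\end{cases}
\end{equation}
In $\CU$ it coincides with \eqref{E:sys}, translated in time. We abbreviate it as $\dot z=\CL z+\CN(z,t)$, with $\CL=\operatorname{diag}(A_f,J_0/\ep)$.

Solutions are continuous in $Z_1$ and satisfy the variation of constants formula. Forcing terms are continuous, except possibly for a jump at $t=0$. Hence solutions are piecewise $C^1$ in $Z_0$. In $\Omega$ they satisfy
\begin{equation}\label{E:vel}
|\dot x|_0\le C|z|_1\le C\delta,\qquad |\dot y|_0\le C(1+|y|_1/\ep).
\end{equation}
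In particular (B2) applies to $x(t)$. Also $J(x)^{-1}$ and $\p_tJ(x)^{-1}=-J(x)^{-1}DB(x)[\dot x]J(x)^{-1}$ are bounded by $C$ in $L(Y,Y_1)$.

\subsection{Two boundary value problems}

For $w=(u,v)$ on an interval $I$ with endpoints $T_-\le0\le T_+$, put
\[
\|w\|_{\eta,i}=\sup_Ie^{-\eta|t|}|w(t)|_i .
\]
We omit $\eta$ when it is fixed. We use two sets of boundary data, each with its own range of exponents.
\begin{enumerate}
\item[(P$_c$)] The data are $P_su(T_-)$, $P_uu(T_+)$ and $(P_cu,v)(0)$, and $\eta\in[a,\lambda']$.
\item[(P$_s$)] Here $T_-=0$. The data are $P_su(0)$ and $(P_uu,P_cu,v)(T_+)$, and $\eta\in[-\lambda',-2a]$.
\end{enumerate}
Data at an infinite endpoint are omitted, and solutions are always required to have finite norm. We write $[u]_i$ and $[v]_i$ for the sum of the $|\cdot|_i$ norms of the data of $u$ and of $v$, where a datum at time $T$ has weight $e^{-\eta|T|}$.

Let $x(t)$ be the slow component of a solution of \eqref{E:damped} in $\Omega$. Let $\bar\Gamma(t)=\sum c_j(t)\Pi_j$ and $\bar\gamma(t)$ be continuous, with $0\le c_j,\bar\gamma\le a$. Put
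\[
\CA=A_f-\varsigma\bar\Gamma P_c,\qquad \CJ=\ep^{-1}J(x)+g_y-\varsigma\bar\gamma .
\]

\begin{lemma}\label{L:dec}
In either problem, the equations $\dot u=\CA u+p$ and $\dot v=\CJ v+q$ are uniquely solvable for data and forcing terms of finite norm. Moreover:
\begin{enumerate}
\item[(i)] If $\dot u=\CA u+p$, then $\|u\|_i\le C([u]_i+\|p\|_i)$ for $i=0,1$.
\item[(ii)] If $\dot v=\CJ v+q+\hat q$, with $\hat q$ continuous in $Y_1$ and piecewise $C^1$ in $Y$, then
\[
\|v\|_1\le C\big([v]_1+\|q\|_1+\ep\|\hat q\|_0+\ep\|\p_t\hat q\|_0\big).
\]
\item[(iii)] If $\dot u=\CA u+p+b(x)v$ and $\dot v=\ep^{-1}J(x)v+\omega$, then
\[
\|u\|_0\le C\big([u]_0+\|p\|_0+\ep\|v\|_1+\ep\|\omega\|_0\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In both norms $\bar\Gamma$ is self-adjoint with spectrum in $[0,a]$. By \eqref{E:lyap} and the energy inequality, the evolution operator of $\CA$ on $X^c$ grows at rate at most $a-\sigma$ when $|t|$ increases, and at most $2a-\sigma$ when $|t|$ decreases. By (B2) the same holds for $\CJ$ on $Y_1$. Integrate each component from the time at which its datum is given. In the weighted norms all the kernels are bounded by $Ce^{-\sigma|t-\tau|}$. This proves the solvability, (i), and (ii) for $\hat q=0$.

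For general $\hat q$, the function $\tilde v=v+\ep J(x)^{-1}\hat q$ satisfies
\begin{equation}\label{E:avg}
\p_t\tilde v=\CJ\tilde v+q-\ep(g_y-\varsigma\bar\gamma)J(x)^{-1}\hat q+\ep\,\p_t\big(J(x)^{-1}\hat q\big),
\end{equation}
which gives (ii). For (iii), the function $\tilde u=u-\ep bJ(x)^{-1}v$ satisfies
\[
\p_t\tilde u=\CA\tilde u+p+\ep\big((\CA b-\p_tb)J(x)^{-1}v-b\,(\p_tJ(x)^{-1})v-bJ(x)^{-1}\omega\big).
\]
By (A2), (A3) and \eqref{E:vel}, the operators $\CA b$ and $\p_tb$ are bounded by $C$ in $L(Y_1,X)$. Now apply (i) with $i=0$.
\end{proof}

\subsection{The coupled estimate}

Let $z$ and $z'$ be solutions of \eqref{E:damped} in $\Omega$, possibly for different values of $t_0$. For a map $\Phi$ of $(x,y)$ put
\[
\overline{D_x\Phi}=\int_0^1D_x\Phi(x+\tau(x'-x),y')\,d\tau,\qquad
\overline{D_y\Phi}=\int_0^1D_y\Phi(x,y+\tau(y'-y))\,d\tau .
\]
We study the linear system for $w=(u,v)$,
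\begin{equation}\label{E:lin}
\dot w=\CL w+\overline{D_x\CN}\,u+\overline{D_y\CN}\,v+(p,q).
\end{equation}
If $z$ and $z'$ have the same $t_0$, then $z'-z$ solves it with $p=q=0$. If $z'=z$, it is the linearization along $z$. Define
\begin{gather*}
n(t)=\ep+|y(t)|_1+|y'(t)|_1,\qquad \bar n=\sup n\le3R\rho,\qquad L=\kappa\bar n/\ep,\\
\bar\beta=\sup_{\Omega\times\R}|D_yf|\le\min\{C_0,C'\beta\},\\
d_0=[u]_0+\|p\|_0,\qquad d_1=[u]_1+[v]_1+\|p\|_1+\|q\|_1 .
\end{gather*}

\begin{prop}\label{P:lin}
Both boundary value problems for \eqref{E:lin} are uniquely solvable, and
\begin{equation}\label{E:main}
\|u\|_0\le C\big(d_0+(\ep+\mu\bar n)d_1\big),\qquad \|w\|_1\le C(d_1+Ld_0).
\end{equation}
The solution also satisfies
\begin{align}
\|u\|_1&\le C\big([u]_1+\|p\|_1+\bar\beta\|v\|_1\big),\label{E:I1}\\
\|v\|_1&\le C\big([v]_1+\|p\|_1+\|q\|_1+\|nu\|_1+\kappa\ep^{-1}\|nu\|_0\big),\label{E:I2}\\
\|u\|_0&\le C\big(d_0+\ep\|q\|_1+\ep\|u\|_1+\|(\ep+\mu n)v\|_1\big).\label{E:I3}
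\end{align}
\end{prop}

\begin{proof}
Let $\bar\Gamma$ and $\bar\gamma$ be the averages of $\Gamma$ and $\gamma_*$ over the segments above. Let $\Psi(x,y)=g^0(x,0)+\ep^{-1}B(x)y$ and $\hat q=\overline{D_x\Psi}\,u$. Then \eqref{E:lin} reads
\begin{equation}\label{E:split}
\dot u=\CA u+e_1u+\overline{D_yf}\,v+p,\qquad \dot v=\CJ v+e_2v+e_3u+\hat q+q .
\end{equation}
Here $e_1$ consists of $\overline{D_xf}-f_x$ and the average of the remainder in \eqref{E:D2}. Similarly $e_2$ consists of $\overline{D_yg}-g_y$ and the term containing $\gamma'$. Finally $e_3$ is $\overline{D_x\Phi}$ for $\Phi=g-g^0(\cdot,0)$. By (A2), (A3), \eqref{E:r} and \eqref{E:D2},
\begin{gather*}
|e_1u|_1\le C\delta|u|_1,\qquad |e_1u|_0\le C\delta|u|_0+C\ep|u|_1,\\
|e_2v|_1\le C\delta|v|_1,\qquad |e_3u|_1\le Cn|u|_1,\qquad |(\overline{D_yf}-b(x))v|_1\le C(\ep+\mu n)|v|_1 .
\end{gather*}
Lemma \ref{L:dec}(i) gives \eqref{E:I1}, after the term with $\delta$ is absorbed.

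By (A3) and (A4), $\ep|\hat q|_0\le Cn|u|_0$. In $\p_t\hat q$ the derivative falls on the slow variable, on $u$, or on $y'$. By \eqref{E:vel} we have $|\dot y'|_0\le Cn/\ep$, and so
\[
\ep|\p_t\hat q|_0\le Cn(|u|_1+|\dot u|_0)+C\kappa\ep^{-1}n|u|_0 .
\]
Also $|\dot u|_0\le C(|w|_1+|p|_1)$ and $n\le3\delta$. Hence Lemma \ref{L:dec}(ii) gives \eqref{E:I2}.

Next write $\dot v=\ep^{-1}J(x)v+\omega$. Then
\begin{equation}\label{E:omega}
\ep|\omega|_0\le C\ep(|w|_1+|q|_1)+Cn|u|_0 ,
\end{equation}
and Lemma \ref{L:dec}(iii) gives \eqref{E:I3}.

From \eqref{E:I1} and \eqref{E:I2} we get $\|w\|_1\le C(d_1+L\|u\|_0)$. Inserting this in \eqref{E:I3},
\[
\|u\|_0\le C\big(d_0+(\ep+\mu\bar n)d_1+(\ep+\mu\bar n)L\|u\|_0\big).
\]
The size condition enters here. By \eqref{E:adm} and \eqref{E:r},
\[
(\ep+\mu\bar n)L\le3C_0R\rho+9R^2\kappa\mu\rho^2/\ep\le C\delta .
\]
The last term can therefore be absorbed, and \eqref{E:main} follows.

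Finally, multiply all terms on the right of \eqref{E:split}, other than $\CA u$, $\CJ v$, $p$ and $q$, by $\theta\in[0,1]$. The estimates hold uniformly in $\theta$, with Lemma \ref{L:dec}(iii) applied to $\theta v$. For fixed $\ep$ these terms define a bounded operator in the norm $\|\cdot\|_1$, and for $\theta=0$ the problem is uniquely solvable. The method of continuity gives solvability for $\theta=1$.
\end{proof}

Problem (P$_s$) has a mirror image on intervals $[T_-,0]$, with $s$ and $u$ exchanged. We never integrated backward in $X^s$ or forward in $X^u$, so the same estimates hold for it.

\section{Invariant manifolds}\label{S:man}

\subsection{A priori bounds}

\begin{lemma}\label{L:apriori}
Let $z$ be a solution of \eqref{E:damped} in $\Omega$.
\begin{enumerate}
\item[(i)] In either problem, if $\|z\|_1<\infty$, then
\[
\|x\|_1\le C([x]_1+[y]_1),\qquad \|y\|_1\le C([y]_1+\ep[x]_1).
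\]
\item[(ii)] In (P$_c$), suppose that each datum of $x$ has norm at most $r$ and that $|y(0)|_1\le\rho$. Then $z$ takes values in $\frac12\Omega$. Moreover $|P_ux|_1<r$ if $T_+=\infty$, and $|P_sx|_1<r$ if $T_-=-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\bar\Gamma=\Gamma(P_cx)$ and $\bar\gamma=\gamma_*(y)$. Write $G=\hat q+q$ with $\hat q=g^0(x,0)$. In $\Omega$,
\begin{equation}\label{E:FG}
\begin{gathered}
|F|_1\le C(Rr|x|_1+|y|_1),\qquad |q|_1\le C(Rr|y|_1+\ep|x|_1),\\
|\hat q|_0+|\p_t\hat q|_0\le C|z|_1 .
\end{gathered}
\end{equation}
Lemma \ref{L:dec} gives $\|x\|_1\le C([x]_1+\|y\|_1)$ and $\|y\|_1\le C([y]_1+\ep\|x\|_1)$. This proves (i).

For (ii), note that $|F|_1\le C\delta r$ by \eqref{E:adm}, \eqref{E:r} and \eqref{E:FG}. Hence $P_sx$ and $P_ux$ are bounded by $Cr$, and by $C\delta r<r$ when the relevant endpoint is infinite. For the other components it suffices, by symmetry, to consider $t>0$. By \eqref{E:lyap} and \eqref{E:D1},
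\[
\tfrac12\p_t|P_cx|_1^2\le-\sigma|P_cx|_1^2+aNr^2+C\delta r|P_cx|_1
\]
in the integrated sense. Thus $|P_cx|_1\le C\sqrt Nr$.

Suppose that $|y(t)|_1>\sqrt N\rho$, and let $\tau\in(0,t)$ be the last earlier time at which $|y|_1=\sqrt N\rho$. On $[\tau,t]$ we have $\bar\gamma=a$, so the evolution operator of $\CJ$ decays at rate $2\sigma$. By \eqref{E:avg} and \eqref{E:FG}, the function $\tilde y=y+\ep J(x)^{-1}\hat q$ satisfies
\[
|\tilde y-y|_1+|\p_t\tilde y-\CJ\tilde y|_1\le C\delta\rho .
\]
Hence $|y(t)|_1\le C\sqrt N\rho$. Since $R=C_1\sqrt N$ with $C_1$ large, (ii) follows.
\end{proof}

\begin{lemma}\label{L:cont}
Let $I$ be compact, and consider a line segment of boundary data for either problem. Suppose that one point of the segment is attained by a solution of \eqref{E:damped} in $\Omega$, and that every solution in $\Omega$ with data on the segment takes values in $\frac34\Omega$. Then each point of the segment is attained by exactly one solution in $\Omega$, and near that point the solution is a $C^k$ function of the data.
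\end{lemma}

\begin{proof}
Write the problem as an integral equation in $C(I,Z_1)$, using the Green operator of $\CL$. The nonlinear term is $C^k$, and by Proposition \ref{P:lin} the linearization at a solution is invertible. The implicit function theorem shows that the set of attained data is open and gives the smoothness. Applied to differences, \eqref{E:main} shows that solutions in $\Omega$ depend on their data in a Lipschitz way. This gives uniqueness and shows that the set of attained data is closed.
\end{proof}

\subsection{Existence and smoothness}\label{SS:exist}

For $*=cs,cu,c$ let $I_*$ be $[0,\infty)$, $(-\infty,0]$ and $\R$, respectively. Let $d=(\xi,\zeta)\in\CU\cap(X_1^*\times Y_1)$. On $I_*\cap[-T,T]$ consider (P$_c$), with data $d$ at $t=0$ and zero data at $\pm T$. Lemmas \ref{L:apriori} and \ref{L:cont}, applied to the segment from $0$ to $d$, give a solution $z_T(d)$ in $\frac12\Omega$ which is $C^k$ in $d$.

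If $T'>T$, the data of $z_{T'}-z_T$ vanish at $0$ and are bounded at $\pm T$. By \eqref{E:main} with $\eta=\lambda'$,
\[
|z_{T'}(t)-z_T(t)|_1\le C_\ep e^{\lambda'(|t|-T)} .
\]
So $z_T(d)$ converges on compact intervals, uniformly in $d$, to a solution $z(d)$ on $I_*$. By \eqref{E:main}, this is the only solution in $\Omega$ with data $d$. We write $z(d)(0)=d+h^*(\xi,\zeta,t_0)$, and let $\CM^*(t_0)$ be the graph of $h^*$. It lies in $\CU$ by Lemma \ref{L:apriori}(ii).

\medskip
\noindent{\bf Invariance.} By uniqueness, $\CM^*(t_0)$ is the set of all points of $\CU$ through which there is a solution of \eqref{E:damped} on $I_*$ with values in $\Omega$. In particular $\CM^c=\CM^{cs}\cap\CM^{cu}$, and these manifolds contain the solutions which stay in $\CU$. Such a solution on a half line can be restricted to a smaller half line. It can also be concatenated with a piece of a solution of \eqref{E:sys} lying in $\CU$. Together with the forward uniqueness of the initial value problem, this proves the invariance and gives the backward flow on $\CM^{cu}$ and $\CM^c$.

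\medskip
\noindent{\bf Smoothness.} For $1\le j\le k$, the derivative $D_d^jz_T$ solves the linearization along $z_T$. Its data vanish if $j\ge2$, and its forcing is a sum of terms
\[
D^i\CN(z_T)[D_d^{j_1}z_T,\dots,D_d^{j_i}z_T],\qquad i\ge2,\quad j_1+\dots+j_i=j .
\]
By induction and Proposition \ref{P:lin}, $\|D_d^jz_T\|_{ja,1}\le C_\ep$. Define $z^{(j)}(d)$ inductively as the solution of the same problem along $z(d)$ on $I_*$. It obeys the same bound.

Let $d_l\to d$ and $T_l\to\infty$. We claim that $D_d^jz_{T_l}(d_l)\to z^{(j)}(d)$ in operator norm, uniformly on compact intervals. The solutions themselves converge in this way. Assume the claim for orders less than $j$. The difference of the two sides solves the linearization along $z(d)$, with zero data at $0$ and data $O(e^{jaT_l})$ at $\pm T_l$. Its forcing is $O(e^{ja|t|})$ and tends to zero uniformly on compact intervals, by the induction hypothesis and the continuity of the derivatives of $\CN$. Since $ja<\lambda'$, the data and the forcing tend to zero in the norms with $\eta=\lambda'$. The claim follows from \eqref{E:main}.

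As the sequences were arbitrary, $z^{(j)}$ is continuous in $d$ and the convergence is uniform on compact sets of data. Integration along segments shows that $z(d)$ is $C^k$ in $d$ on compact time intervals, with derivatives $z^{(j)}$. Hence $h^*$ is $C^k$.

\medskip
\noindent{\bf Stable and unstable manifolds.} Let $\xi\in X_1^s$ with $|\xi|_1<r$. Consider (P$_s$) on $[0,T]$, with data $\xi$ at $0$ and zero data at $T$. By Lemma \ref{L:apriori}(i), any solution in $\Omega$ satisfies
\begin{equation}\label{E:stable}
|x(t)|_1\le Cre^{-\lambda't},\qquad |y(t)|_1\le C\ep re^{-\lambda't}.
\end{equation}
So Lemma \ref{L:cont} applies. By \eqref{E:FG} and Lemma \ref{L:dec}(i), we also have $|P_cx|_1+|P_ux|_1\le C\delta r$. As $|y|_1<\rho$, the damping vanishes along the solution.

The difference of the solutions for $T$ and $T'>T$ has data $O(e^{-\lambda'T})$ at $T$. By \eqref{E:main} with $\eta=-2a$, the solutions converge as $T\to\infty$. The limit solves the undamped system, satisfies \eqref{E:stable}, and is the only solution in $\Omega$ with datum $\xi$ and finite norm. Its initial value defines $h^s(\xi,t_0)$, and invariance follows from uniqueness.

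The derivatives in $\xi$ of order at most $k$ are $O(e^{-\lambda't})$. The smoothness argument above therefore applies, with convergence measured at $\eta=-2a$. Along these solutions $\bar n\le C\ep$, so $L\le C$, and \eqref{E:main} gives $|Dh^s|\le C$. The mirror problem gives $\CM^u$.

\medskip
\noindent{\bf Dependence on $t_0$.} Let $z$ and $z'$ have the same data and correspond to the times $t_1$ and $t_0$. Then $z'-z$ solves \eqref{E:lin}, written for the time $t_1$, with zero data and
\[
(p,q)=(f,g)(z',t+t_0,\ep)-(f,g)(z',t+t_1,\ep).
\]
This forcing is $O(|z'|_1)$ and tends to zero on compact intervals as $t_1\to t_0$. Under the additional hypothesis in (1), it is $O(\ep|t_1-t_0||z'|_1)$. The assertions on $t_0$ follow from \eqref{E:main}, where for $*=s,u$ we use $L\le C$. This completes the proof of part (1) of Theorem \ref{T:main}.

\subsection{Asymptotic estimates}

Apply the preceding construction to \eqref{E:lim}, that is, with $Y=\{0\}$ and $f=f^0(\cdot,0)$. It gives maps $h_0^*$ and solutions $x^0(\xi)$ of
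\[
\dot x=A_fx+\CN^0(x),\qquad \CN^0(x)=f^0(x,0)-f_xx-\varsigma\CD(P_cx),
\]
which do not depend on $\ep$ or $\rho$. By (A3) and \eqref{E:D2}, any average of $A_f+D\CN^0$ over a segment in $\{|x|_1\le Rr\}$ has the form $\CA+e_0$, with $|e_0u|_i\le C\delta|u|_i$ for $i=0,1$. The term $e_0$ can thus be absorbed in Lemma \ref{L:dec}(i) and (iii).

Let $z=(x,y)$ be the solution corresponding to a point of $\CM^*$. Then $x-x^0$ has zero data and solves
\begin{equation}\label{E:diff}
\p_t(x-x^0)=(\CA+e_0)(x-x^0)+\varphi,\qquad \varphi=f(z,t+t_0,\ep)-f^0(x,0).
\end{equation}
For $*=s$, \eqref{E:stable} gives $\|y\|_{-\lambda',1}+\|\varphi\|_{-\lambda',1}\le C\ep$, and hence $\|x-x^0\|_{-\lambda',1}\le C\ep$. The case $*=u$ is the same. This proves part (3).

Now let $*=cs,cu,c$. Lemma \ref{L:apriori}(i) gives
\begin{equation}\label{E:n}
\ep+|y(t)|_1\le Cme^{a|t|}.
\end{equation}
We have $|\varphi|_1\le C\ep+\bar\beta|y|_1$ and $|\varphi-b(x)y|_1\le C\ep+\mu|y|_1^2$. Moreover $\dot y-\ep^{-1}J(x)y$ is bounded by $C$. Applying Lemma \ref{L:dec}(i) and (iii) to \eqref{E:diff}, we obtain
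\begin{equation}\label{E:C0}
\|x-x^0\|_{a,1}\le C(\ep+\bar\beta m),\qquad \|x-x^0\|_{2a,0}\le C(\ep+\mu m^2).
\end{equation}
At $t=0$ these are the two bounds on $h^*-h_0^*$.

\medskip
\noindent{\bf Derivatives in $\zeta$.} Let $w=(u,v)$ be the derivative of $z$ in a unit direction of $Y_1$. Then $d_0=0$ and $d_1=1$, so $\|w\|_{a,1}\le C$. From \eqref{E:I1}, and from \eqref{E:I3} and \eqref{E:n} with $\eta=2a$, we get
\[
\|u\|_{a,1}\le C\bar\beta,\qquad \|u\|_{2a,0}\le C(\ep+\mu m).
\]
These are the two bounds on $D_\zeta h^*$.

\medskip
\noindent{\bf Derivatives in $\xi$.} Let $w=(u,v)$ and $u^0$ be the derivatives of $z$ and $x^0$ in a unit direction of $X_1^*$. By \eqref{E:main}, $\|u\|_{a,0}\le C$. Hence $\|nu\|_{2a,0}\le Cm$ by \eqref{E:n}. Combining \eqref{E:I1} and \eqref{E:I2} at $\eta=2a$, where $n\le3\delta$, gives
\begin{equation}\label{E:2a}
\|v\|_{2a,1}\le C(1+\kappa m/\ep),\qquad \|u\|_{2a,1}\le C(1+\bar\beta\kappa m/\ep).
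\end{equation}
Using \eqref{E:I2} again, at $\eta=3a<\lambda'$, we find
\begin{equation}\label{E:3a}
\|v\|_{3a,1}\le Cm(1+\kappa/\ep).
\end{equation}
The difference $u-u^0$ has zero data and solves
\[
\p_t(u-u^0)=(\CA+e_0)(u-u^0)+p_1+D_yf\,v,
\]
where $\CA+e_0=A_f+D\CN^0(x^0)$ and
\[
p_1=\big(D\CN^0(x)-D\CN^0(x^0)\big)u+\big(D_xf-D_xf^0(x,0)\big)u .
\]
By \eqref{E:n} and \eqref{E:C0}, $\|p_1\|_{3a,1}\le C'm\|u\|_{2a,1}$. Lemma \ref{L:dec}(i), \eqref{E:2a} and \eqref{E:3a} now give
\[
\|u-u^0\|_{3a,1}\le C'm(1+\bar\beta\kappa/\ep).
\]
In the weaker norm, (A3), \eqref{E:D3}, \eqref{E:omega} and \eqref{E:2a} yield
\begin{align*}
\|p_1\|_{3a,0}&\le C'm\|u\|_{a,0}+C\ep\|u\|_{2a,1}\le C'm,\\
\|(D_yf-b(x))v\|_{3a,0}&\le C(\ep+\mu m)\|v\|_{2a,1}\le C(m+\kappa\mu m^2/\ep),\\
\ep\|v\|_{3a,1}+\ep\|\omega\|_{3a,0}&\le C\ep\|w\|_{2a,1}+Cm\|u\|_{a,0}\le Cm .
\end{align*}
By Lemma \ref{L:dec}(iii), $\|u-u^0\|_{3a,0}\le C'(m+\kappa\mu m^2/\ep)$. Evaluation at $t=0$ completes the proof of part (4).

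\section{Invariant foliations}\label{S:fol}

We treat the stable leaves. The unstable leaves are obtained from the mirror problem.

Parametrize $\CM^{cs}(t_0)$ by $d=(\xi,\zeta)$, and let $z(d)$ be the solution on $[0,\infty)$ constructed in Section \ref{SS:exist}. Call $d$ and $d'$ equivalent if $\|z(d')-z(d)\|_{-\lambda',1}<\infty$. The \emph{leaves} are the equivalence classes. They are disjoint, and the flow maps leaves into leaves while the solutions stay in $\CU$. For equivalent points, Proposition \ref{P:lin} for (P$_s$) gives
\begin{equation}\label{E:leaf}
\|z(d')-z(d)\|_{-\lambda',1}\le C'(1+\kappa\rho/\ep)|P_s(\xi'-\xi)|_1 .
\end{equation}
This is the estimate in part (2). It shows that each leaf is a Lipschitz graph over a subset of $X_1^s$. Since $z(d)$ depends continuously on $d$ on compact intervals, it also shows that leaves are closed in $\CU$. It remains to prove that the subset is open and that the graphs are smooth.

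Let $\ell=\min\{r,\delta\ep/\kappa\}$, and let $\chi\in X_1^s$ with $|\chi|_1<\ell$. We look for a solution $z(d)+w$ of \eqref{E:damped} on $[0,T]$ such that $w=(u,v)$ has (P$_s$) data $\chi$ at $0$ and zero at $T$. If such a solution lies in $\Omega$, then \eqref{E:main} with $\eta=-\lambda'$ gives
\[
\|u\|_0\le C|\chi|_1,\qquad \|w\|_1\le C(1+L)|\chi|_1 .
\]
By \eqref{E:I2} and \eqref{E:I1},
\[
\|v\|_1\le C(\bar n+L)|\chi|_1\le CR\rho(1+\kappa/\ep)\ell\le C\delta R\rho,\qquad \|u\|_1\le Cr .
\]
Since $z(d)$ lies in $\frac12\Omega$, the solution lies in $\frac34\Omega$. Lemma \ref{L:cont}, starting from $\chi=0$, gives a unique $w_T(\chi,d)$, which is $C^k$ in $(\chi,d)$. As for the stable manifold, $w_T$ converges on compact intervals as $T\to\infty$, uniformly in $(\chi,d)$. The limit $w(\chi,d)$ satisfies $\|w\|_{-\lambda',1}<\infty$.

Whenever the point $z(d)(0)+w(\chi,d)(0)$ lies in $\CU$, it lies on $\CM^{cs}(t_0)$ and on the leaf of $d$. By \eqref{E:leaf}, every point of that leaf whose stable coordinate is within $\ell$ of $P_s\xi$ arises in this way. Thus each leaf is a graph over an open set.

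For the smoothness, differentiate
\[
\dot w_T=\CL w_T+\CN(z(d)+w_T,t)-\CN(z(d),t)
\]
$j$ times in $(\chi,d)$. The result is the linearization along $z(d)+w_T$, with forcing terms of two kinds. Terms of the first kind contain a derivative of $w_T$ of order between $1$ and $j-1$. Terms of the second kind are
\[
\big(D^i\CN(z(d)+w_T)-D^i\CN(z(d))\big)[D_d^{j_1}z,\dots,D_d^{j_i}z],\qquad j_1+\dots+j_i=j .
\]
If $j\le k-1$, the first factor is $O(|w_T|_1)$. Recall that $D_d^{j}z=O(e^{jat})$, and that $-\lambda'+(k-1)a<-2a$. Induction and Proposition \ref{P:lin} therefore give
\[
\|D_{(\chi,d)}^jw_T\|_{-\lambda'+ja,\,1}\le C_\ep\quad(j\le k-1),\qquad
\|D_\chi^jw_T\|_{-\lambda',1}\le C_\ep\quad(j\le k).
\]
For the second bound, note that only terms of the first kind occur.

All these exponents are less than $-2a$. The limiting argument of Section \ref{SS:exist} thus applies, with convergence measured at $\eta=-2a$. It shows that $w(\chi,d)(0)$ is $C^{k-1}$ in $(\chi,d)$ and $C^k$ in $\chi$. This proves part (2).

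Finally, suppose that $\kappa\le C_0\ep$. Then $\rho=r^2$ satisfies \eqref{E:adm} for $\ep\le r^2$. The quantities $L$ and $1/\ell$, and the $C^k$ norm of $\CN$ on $\Omega$, are bounded by $C'$. Hence all the constants $C_\ep$ above are independent of $\ep$. This proves part (5) and completes the proof of Theorem \ref{T:main}.

\section{Resonance and optimality}\label{S:sharp}

The proof of Theorem \ref{T:sharp} uses the classical reduction to a pendulum near a resonance; see \cite{AKN}.

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Suppose that $h$ exists. Choose $0<\varrho<\rho^2/2$ with $4\kappa\mu\varrho>\ep$, and let $\mathbb T=\{|y_1|^2=|y_2|^2=\varrho\}$. Both $|y_j|$ are conserved, and the graph of $h$ over $\mathbb T$ is compact. Hence every orbit starting on this graph stays on it for all $t\in\R$. On $\R\times\mathbb T$, the variables $x$ and $\theta=\arg(y_1\bar y_2)$ satisfy
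\begin{equation}\label{E:pend}
\dot x=x+\mu\varrho\sin\theta,\qquad \dot\theta=\kappa x/\ep .
\end{equation}
On the cylinder there are two equilibria. The point $(0,0)$ is a saddle. At $(0,\pi)$ the eigenvalues solve $\nu^2-\nu+\kappa\mu\varrho/\ep=0$, so this point is an unstable focus.

The function $H=\kappa x^2/(2\ep)+\mu\varrho\cos\theta$ satisfies $\dot H=\kappa x^2/\ep$. It is therefore strictly increasing along nonconstant orbits. Consequently, every nonconstant orbit of \eqref{E:pend} which is bounded on $\R$ goes from the focus to the saddle, and is one of the two stable separatrices of the saddle.

These two orbits meet the line $\{\theta=\pi\}$ transversally, and hence in a countable set. So $h$ takes only countably many values on the circle $\mathbb T\cap\{\theta=\pi\}$. Being continuous, it is constant there.

On the other hand, take a point of the graph over $\mathbb T$ with $\theta\ne0,\pi$. As $t\to-\infty$, its orbit in the cylinder spirals into the focus. It thus crosses $\{\theta=\pi\}$ with both signs of $x$, while remaining on the graph. This is a contradiction.
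\end{proof}

\begin{rem}
Two other features of Theorem \ref{T:main} are also sharp. If $\kappa=0$ in \eqref{E:ex}, the center manifold is $x=-\mu\operatorname{Im}(y_1\bar y_2)$. So the term $\mu m^2$ in (4) cannot be reduced. For the system $\dot x=-x$, $\ep\dot y=i(1+\kappa x)y$ on $\R\times\mathbb C$, the stable leaves are $y=y_*e^{-i\kappa x/\ep}$. So the factor $\kappa\rho/\ep$ in (2) cannot be removed.
\end{rem}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{L:B2}]
The operator $E$ exists on $Y$ and on $Y_1$, because $\ep^{-1}B(x(t))+g_y$ is a bounded, continuous perturbation of $J_0/\ep$ on both spaces \cite{Pa}. In case (a), the group commutes with $J_0+\ep g_y$, and $|(J_0+\ep g_y)y|_0$ is uniformly equivalent to $|y|_1$ for small $\ep$. This gives (B2).

In case (b) we estimate $J(x)y$, a device going back to Kato \cite{Ka}. Let $y(t)=E(t,\tau)y_0$ with $y_0\in Y_1$. Then $J_0y$ is a mild solution in $Y$ of
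\[
\p_t(J_0y)=\ep^{-1}J_0(J_0y)+J_0(\ep^{-1}B(x)y+g_yy).
\]
The function $B(x)y$ is continuous in $Y_1$ and piecewise $C^1$ in $Y$, with derivative $DB(x)[\dot x]y+B(x)\dot y$. Adding, we see that $w=J(x)y$ is a mild solution of
\[
\dot w=\ep^{-1}J(x)w+J(x)g_yy+DB(x)[\dot x]y .
\]
Since $J(x)$ is anti-self-adjoint and $|w-J_0y|_0\le Cr_0|y|_1$,
\[
\big|\tfrac12\p_t|w|_0^2\big|=\big|\langle J(x)g_yy+DB(x)[\dot x]y,\,w\rangle_0\big|\le(\alpha'+Cr_0)|w|_0^2 .
\]
For small $r_0$ we have $\alpha'+Cr_0\le\alpha$, and $|w|_0$ is uniformly equivalent to $|y|_1$. This proves (B2).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKN} V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, \emph{Mathematical aspects of classical and celestial mechanics}, 3rd ed., Springer, 2006.
\bibitem{Bo} J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, \emph{Ann. Sci. \'Ecole Norm. Sup.} 14 (1981), 209--246.
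\bibitem{BH} J. W. Burby and E. Hirvijoki, Normal stability of slow manifolds in nearly-periodic Hamiltonian systems, arXiv:2104.02190.
\bibitem{CLi} C. Chicone and W. Liu, On the continuation of an invariant torus in a family with rapid oscillations, \emph{SIAM J. Math. Anal.} 31 (2000), 386--415.
\bibitem{CLL} S.-N. Chow, X.-B. Lin and K. Lu, Smooth invariant foliations in infinite dimensional spaces, \emph{J. Differential Equations} 94 (1991), 266--291.
\bibitem{CL} S.-N. Chow and K. Lu, Invariant manifolds for flows in Banach spaces, \emph{J. Differential Equations} 74 (1988), 285--317.
\bibitem{Fe} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, \emph{J. Differential Equations} 31 (1979), 53--98.
\bibitem{GL} V. Gelfreich and L. Lerman, Almost invariant elliptic manifold in a singularly perturbed Hamiltonian system, \emph{Nonlinearity} 15 (2002), 447--457.
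\bibitem{Ka} T. Kato, Integration of the equation of evolution in a Banach space, \emph{J. Math. Soc. Japan} 5 (1953), 208--234.
\bibitem{KW} K. U. Kristiansen and C. Wulff, Exponential estimates of symplectic slow manifolds, arXiv:1208.4219.
\bibitem{Lu} N. Lu, Small generalized breathers with exponentially small tails for Klein--Gordon equations, arXiv:1307.6387.
\bibitem{LZ} N. Lu and C. Zeng, Normally elliptic singular perturbations and persistence of homoclinic orbits, \emph{J. Differential Equations} 250 (2011), no. 11; arXiv:1012.0079.
\bibitem{MS} J. Mallet-Paret and G. R. Sell, Inertial manifolds for reaction diffusion equations in higher space dimensions, \emph{J. Amer. Math. Soc.} 1 (1988), 805--866.
\bibitem{Pa} A. Pazy, \emph{Semigroups of linear operators and applications to partial differential equations}, Springer, 1983.
\bibitem{SP} A. M. Samoilenko and R. I. Petrishin, On integral manifolds of multifrequency oscillatory systems, \emph{Math. USSR-Izv.} 36 (1991), 391--409.
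\end{thebibliography}

\end{document}
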